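\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\newcommand\R{\mathbb R}
\newcommand\cC{\mathcal C}
\newcommand\cD{\mathcal D}
\newcommand\cH{\mathcal H}
\newcommand\cK{\mathcal K}
\newcommand\cL{\mathcal L}
\newcommand\cM{\mathcal M}
\newcommand\cN{\mathcal N}
\newcommand\cP{\mathcal P}
\newcommand\cR{\mathcal R}
\newcommand\cS{\mathcal S}
\newcommand\cT{\mathcal T}
\newcommand\cW{\mathcal W}
\newcommand\eqdef{\stackrel{\mathrm{def}}{=}}
\DeclareMathOperator{\diverg}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\begin{document}

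\begin{center}
{\large\bf On the Partial Regularity of 3-D Inhomogeneous Incompressible
Navier-Stokes Equations with Large Density Variation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\centerline{\bf Abstract}
We prove partial regularity for the 3-D inhomogeneous incompressible
Navier-Stokes equations with no restriction on the ratio between the largest and
the smallest density. At the first blow-up time $T$ of a strong solution, the
singular set $S_T\subset\R^3$ satisfies
$$\cH^2(S_T)=0.$$
Away from the points where distinct fluid particles collide, its Hausdorff
dimension is at most one, as in the theorem of Caffarelli, Kohn and Nirenberg.
The key is a local regularity criterion that uses neither the pressure nor a
local energy inequality. The collisions are estimated by a Lagrangian argument.
When the initial density is only continuous almost everywhere, we construct
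global weak solutions whose singular set is Lebesgue negligible at every time.

\bigskip
\noindent{\bf Key Words:} Inhomogeneous Navier-Stokes equations; Partial
regularity; Lagrangian coordinates; Hausdorff measure.

\noindent{\bf AMS 2020 Subject Classification:} 35Q35; 76D03; 35B65.

\section{\large\bf Introduction}

This paper concerns the size of the singular set for the 3-D inhomogeneous
incompressible Navier-Stokes equations
\begin{equation}\label{INS}
\left\{\begin{aligned}
&\partial_t\rho+u\cdot\nabla\rho=0,\\
&\partial_t(\rho u)+\diverg(\rho u\otimes u)-\Delta u+\nabla\Pi=0,\\
&\diverg u=0,\\
&(\rho,u)|_{t=0}=(\rho_0,u_0).
\end{aligned}\right.
\end{equation}
The unknowns are the density $\rho$, the velocity $u$ and the pressure $\Pi$ of a
fluid filling $\R^3$. The data will always satisfy
\begin{equation}\label{data}
0<\rho_*\le\rho_0\le\rho^*<\infty,\qquad u_0\in L^2(\R^3),\qquad\diverg u_0=0,
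\end{equation}
and the ratio $\rho^*/\rho_*$ is arbitrary.

Under \eqref{data}, the system has global weak solutions of finite energy
\cite{AKM,Lions}. More regular velocities give unique local solutions, even for
discontinuous densities \cite{DM}, and Kim \cite{Kim} proved a continuation
criterion of Serrin type. Global regularity is known for small data in critical
spaces; see \cite{HSWZ,HSWZZ} and the recent work \cite{HNSWZZ}. For large data,
Leray's argument limits the set of singular times. It does not prevent a solution
from being singular at every point of space at such a time.

For constant density, this was excluded by Scheffer \cite{Scheffer}. Caffarelli,
Kohn and Nirenberg \cite{CKN} then proved that the singular set of a suitable
weak solution has zero one-dimensional parabolic measure; see also \cite{Lin}.
Their theory has been extended to several coupled systems in which the density
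of the fluid is constant (see, e.g., \cite{DSWY}). We know of no bound on the
spatial size of the singular set of \eqref{INS} when the density has large
variation.

There are two obstacles. The first is the pressure. One has
$\Pi=\partial_t\pi+(-\Delta)^{-1}\diverg\diverg(\rho u\otimes u)$, where
$\Delta\pi=-\diverg(\rho u)$, or equivalently
\begin{equation}\label{elliptic}
\diverg\big(\rho^{-1}\nabla\pi\big)=\diverg\big(\rho^{-1}\cP(\rho u)\big).
\end{equation}
The energy bounds $\nabla\pi$ in $L^\infty_tL^2_x$, but it does not make
$\partial_t\pi$ integrable. So the flux $\Pi u$ in the local energy inequality is
out of control. For constant density, such pressures are treated in
\cite{Wolf,CLM,Kwon}, by using the fact that the velocity they produce is
harmonic. Here that velocity is as rough as $\rho$. The second obstacle is that
distinct particles may collide at a singular time. The density can then oscillate
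by its full range at every scale, although it was smooth initially.

To describe our solutions, we introduce the system
\begin{equation}\label{aux}
\partial_t\rho+b\cdot\nabla\rho=0,\quad
\rho(\partial_tu+b\cdot\nabla u)-\Delta u+\nabla\Pi=0,\quad
\diverg u=\diverg b=0.
\end{equation}
A solution is called \emph{strong} on $[0,T)$ if, on $(0,T')\times\R^3$ for each
$T'<T$,
$$
\rho\in W^{1,\infty},\quad b\in L^\infty,\quad\nabla b\in L^1_tL^\infty_x,\quad
u\in H^1_tL^2_x\cap L^2_tH^2_x.
$$
The choice $b=u$ defines strong solutions of \eqref{INS}. They exist for a short
time if $\rho_0\in W^{1,\infty}$ and $u_0\in H^2$ (see \cite{DM}).

Next, let $J_n$ be the convolution with a nonnegative mollifier supported in
$B_{1/n}$. The system \eqref{aux} with $b=J_nu$ and data $(J_n\rho_0,J_nu_0)$ has
a strong solution $(\rho_n,u_n)$ by the usual fixed point argument
(cf.\ \cite[Chapter 2]{Lions}). It is global, because the energy controls all the
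space derivatives of $b$. By Lemma \ref{global} below, along a subsequence,
$\rho_n\to\rho$ weakly-$*$ in $L^\infty$ and $u_n\to u$ in $L^2_{loc}$. The limit
is a global weak solution of \eqref{INS} with finite energy, which we call a
\emph{Leray-Lions solution}.

Our main result is the following theorem.

\begin{Theorem}\label{Thm1}
Assume \eqref{data}, and let $(\rho,u)$ be a strong solution of \eqref{INS} on
$[0,T)$ with $T<\infty$. Let $S_T$ be the closed set of those $x\in\R^3$ for which
there is no $r>0$ such that
\begin{equation}\label{regT}
u\in L^\infty_tC^{1/40}_x,\quad\nabla u\in L^1_tL^\infty_x,\quad
\nabla\rho\in L^\infty\quad\text{on }(T-r^2,T)\times B_r(x).
\end{equation}
Then
$$\cH^2(S_T)=0.$$
More precisely, the flow $X(t,\cdot)$ of $u$ converges uniformly, as $t\to T$, to a
continuous map $X(T,\cdot)$. The set $Z$ of points with more than one preimage
under this map satisfies
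$$\cH^2(Z)=0\qquad\text{and}\qquad\dim_{\cH}(S_T\setminus Z)\le1.$$
\end{Theorem}

In particular, the first singularity cannot occur along a piece of surface. Our
second result applies beyond the first singular time and allows jumps of any size
in the density.

\begin{Theorem}\label{Thm2}
Assume \eqref{data}, and let $\rho_0$ be continuous at almost every point. Let
$(\rho,u)$ be a Leray-Lions solution. Let $S\subset(0,\infty)\times\R^3$ be the
relatively closed set of points having no neighborhood on which
$u\in L^6_{t,x}$ and $\nabla u\in L^1_tL^\infty_x$. Then, for every $t>0$, the set
$\{x:(t,x)\in S\}$ has Lebesgue measure zero.

Moreover, suppose that $\rho_0$ is locally constant outside a closed null set.
Then, for every $t>0$ and almost every $x$, the density is constant and $u$ is
smooth in the space variable near $(t,x)$.
\end{Theorem}

\begin{Remark}
The last assertion covers two immiscible fluids of any positive densities: they
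never form a mixing zone of positive volume. On the other hand, our results fall
short of the full conclusion of \cite{CKN}. We do not know whether
$\dim_{\cH}Z\le1$, and we do not prove that $\cH^1(S_T\setminus Z)=0$.
\end{Remark}

Our localization resembles an argument of Xu, Li and Zhai \cite{XLZ}, who studied equations
of the form \eqref{elliptic} in critical Besov spaces over $\R^2$. They first bound
the solution in $L^2$, where no smallness of the density variation is needed. They
then localize in frequency and control the commutator by this $L^2$ bound. We
localize in space instead. The commutators through which $\pi$ acts are operators
of order $-1$ applied to $u$ and $\rho u$. The energy therefore bounds them in
$L^\infty_tL^6_x$, which is subcritical, whatever the density does outside the
region considered. As in \cite[Section 5]{XLZ}, we then subtract the solution of a
linear problem and estimate the remainder in $L^2$. This replaces the local energy
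inequality.

Several ingredients come from earlier work. The localization operator is the
one used in \cite{CLM,VY,Kwon}. For constant density, Albritton, Barker and Prange
\cite{ABP} obtained $\varepsilon$-regularity by comparison with a linear flow.
Small oscillations of $\rho$ are absorbed by maximal regularity, as in
\cite{DM,HSWZZ}, and the passage from Morrey bounds to higher integrability follows
\cite{Hedberg,OLeary}. The estimate \eqref{FGT} is that of Foias, Guillop\'e and
Temam \cite{FGT}. Galeati \cite{Galeati} combined it with the one-sided Lipschitz
inequalities of \cite{CC,BCDL} to study almost every trajectory of a homogeneous
flow; see also \cite{RS}. Section \ref{weak} uses that combination. For Theorem
\ref{Thm1} we need a version for two-dimensional measures. The difficulty is that
the flow does not preserve the dimension of a measure, and we overcome it by
spreading each point over a suitable material volume.

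Section 2 collects the estimates that hold for any density ratio. Section 3 treats
the Stokes system with a rough density and its localization. The local regularity
criterion is established in Section 4, and both theorems are proved in Section 5.

\bigskip
\noindent{\bf Notations:}
We write $Q_r(z)=(t-r^2,t)\times B_r(x)$ for $z=(t,x)$, and $Q_r=Q_r(0)$. In mixed
norms $L^sL^q$ the time exponent comes first. The norm of $L^q(\R^3)$ is
$\|\cdot\|_q$, and that of $L^s(-1,0;L^q(\R^3))$ is $\|\cdot\|_{s,q}$. We denote by
$\cP$ the Leray projector, by $\cH^d$ the Hausdorff measure, and by $\Delta_j$ and
$B^\alpha_{q,\infty}$ the inhomogeneous dyadic blocks and Besov spaces \cite{BCD}.
Our convention is $(\diverg(b\otimes u))^i=\partial_k(b^ku^i)$. We abbreviate
$A\le CB$ to $A\lesssim B$.

\section{\large\bf Preliminaries}

We begin with three global estimates.

\begin{Lemma}\label{global}
Let $(\rho,u)$ be a strong solution of \eqref{aux} on $[0,T)$, $T<\infty$, with
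$b=u$ or $b=J_nu$ and with data satisfying \eqref{data}. There is a constant $C$,
depending only on $T,\rho_*,\rho^*$ and a bound for $\|u_0\|_2$, such that
\begin{gather}
\|u\|_{L^\infty(0,T;L^2)}+\|\nabla u\|_{L^2(0,T;L^2)}\le C,\label{energy}\\
\int_0^T\Big(\|u\|_\infty+\|\nabla u\|_2^{1/2}\|\nabla^2u\|_2^{1/2}\Big)dt\le C,
\label{FGT}\\
\|u(\cdot)-u(\cdot-\tau)\|_{L^{4/3}(\tau,T;L^2)}\le C\tau^{5/9},
\qquad0<\tau<\min\{1,T\}.\label{incr}
\end{gather}
\end{Lemma}

\begin{proof}
The bounds on $\rho_0$ are transported, and the energy identity gives
\eqref{energy}. Set $e(t)=1+\|\nabla u(t)\|_2^2$. Testing the momentum equation
with $\partial_tu$ and using the $L^2$ Stokes estimate, we obtain
$$
e'+c\|\nabla^2u\|_2^2\lesssim\|b\cdot\nabla u\|_2^2
\lesssim e^{3/2}\|\nabla^2u\|_2.
$$
We apply Young's inequality, divide by $e^2$ and integrate. This gives
$\int_0^Te^{-2}\|\nabla^2u\|_2^2\,dt\lesssim1+\int_0^Te\,dt$. By H\"older's
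inequality, $\int_0^T\|\nabla^2u\|_2^{2/3}dt\le C$. Together with \eqref{energy}
and Agmon's inequality, this proves \eqref{FGT}. Since
$\|u\|_{\dot H^{5/4}}\le\|\nabla u\|_2^{3/4}\|\nabla^2u\|_2^{1/4}$, it also bounds
$u$ in $L^{4/3}(0,T;\dot H^{5/4})$.

Let $t'=t-\tau$ and $\delta=u(t)-u(t')$, and let $\psi$ be the Fourier truncation
of $\delta$ to frequencies at most $N$. The equation for $\rho(s)(u(s)-u(t'))$
gives
\begin{align*}
\int\rho(t)\delta\cdot\psi\,dx=\int_{t'}^t\!\!\int\Big\{&
\big(\rho b\otimes(u(s)-u(t'))-\nabla u(s)\big):\nabla\psi\\
&-\rho\,(b\cdot\nabla u(t'))\cdot\psi\Big\}\,dx\,ds.
\end{align*}
We use $\|u\|_4\lesssim e^{3/8}$, $\|u\|_3\lesssim e^{1/4}$, the same bounds for
$b$, and $\|\psi\|_6\lesssim\|\nabla\psi\|_2\le N\|\delta\|_2$. It follows that
$$
\|\delta\|_2\lesssim N^{-5/4}\|\delta\|_{\dot H^{5/4}}
+N\int_{t'}^t\big(e(s)^{3/4}+e(t')^{3/4}\big)ds.
$$
The $L^{4/3}$ norm in $t$ of the right-hand side is at most $C(N^{-5/4}+N\tau)$.
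The choice $N=\tau^{-4/9}$ yields \eqref{incr}.
\end{proof}

The bounds \eqref{energy} and \eqref{incr} pass to Leray-Lions solutions. The next
lemma concerns the one-sided Lipschitz constant
$$
L[f](y)\eqdef\sup_{y'\ne y}\frac{|f(y')-f(y)|}{|y'-y|}.
$$

\begin{Lemma}\label{trace}
Let $\nu$ be a measure on $\R^3$ with $\nu(\R^3)\le K$ and $\nu(B_r(y))\le Kr^2$ for
all $y$ and $r$. Then, for $f\in H^2(\R^3)$,
$$\int L[f]\,d\nu\lesssim K\|\nabla f\|_2^{1/2}\|\nabla^2f\|_2^{1/2}.$$
\end{Lemma}

\begin{proof}
Set $\cM h(y)=\sup_{r>0}r^{-1}\|h\|_{L^2(B_r(y))}$. Vitali's covering lemma gives
$\nu\{\cM h>\lambda\}\lesssim K\lambda^{-2}\|h\|_2^2$. As $\nu(\R^3)\le K$, this
implies $\int\cM h\,d\nu\lesssim K\|h\|_2$. It therefore suffices to show that
$L[f](y)\lesssim(M_1M_2)^{1/2}$, where $M_k=\cM(\nabla^kf)(y)$.

Agmon's and Poincar\'e's inequalities on $B_r=B_r(y)$ give
$$
r^{-1}\osc_{B_r}f\lesssim(M_1M_2)^{1/2}+\kappa(r),\qquad
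\kappa(r)\eqdef r^{-3/2}\|\nabla f\|_{L^2(B_r)}.
$$
Let $\lambda>0$. For $r\ge\lambda$ we have $\kappa(r)\le\lambda^{-1/2}M_1$. For
$r<\lambda$, let $V_r$ be the mean of $\nabla f$ on $B_r$. Poincar\'e's inequality
gives $\kappa(r)\lesssim|V_r|+r^{1/2}M_2$, and $|V_r-V_{r'}|\lesssim r^{1/2}M_2$ for
$r\le r'\le2r$. Summing over the scales between $r$ and $\lambda$, we get
$\kappa(r)\lesssim\lambda^{-1/2}M_1+\lambda^{1/2}M_2$. It remains to optimize in
$\lambda$.
\end{proof}

We shall also use two facts from measure theory. The first is Frostman's lemma
\cite[Theorem 8.8]{Mattila}: a compact set of positive $\cH^2$ measure carries a
nonzero measure $\mu$ such that $\mu(B_r(y))\le r^2$ for all $y$ and $r$. The second
is that, if $\nabla u\in L^2((0,t)\times\R^3)$ and $d>0$, then
\begin{equation}\label{density}
\iint_{Q_r(t,x)}|\nabla u|^2=O(r^d)\quad\text{as }r\to0,\qquad
\text{for }\cH^d\text{-almost every }x.
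\end{equation}
Indeed, for any $M$, Vitali's lemma covers the exceptional set by arbitrarily small
balls $B_{5r_i}(x_i)$ with $M\sum r_i^d\le\|\nabla u\|^2_{L^2L^2}$.

\section{\large\bf Stokes system with a rough density}

Throughout this section, $\rho$ satisfies $\partial_t\rho+\diverg(\rho b)=0$ and
$|\rho-1|\le\eta$ in $Q_1$. Nothing is assumed about $\rho$ outside $Q_1$. We fix
$\chi\in C_c^\infty(B_1;[0,1])$ with $\chi=1$ on $B_{3/4}$, and set
$$a\eqdef\chi(\rho-1),\qquad\sigma\eqdef1+a.$$
Since $\partial_t\sigma+\diverg(\chi\rho b)=\rho b\cdot\nabla\chi$, we have
\begin{equation}\label{D}
\cD w\eqdef\partial_t(\sigma w)+\diverg(\chi\rho b\otimes w)
=\sigma\partial_tw+\chi\rho b\cdot\nabla w+(\rho b\cdot\nabla\chi)w.
\end{equation}
The second form is valid whenever $\partial_tw$, $|b||w|$ and $|b||\nabla w|$ are
locally integrable, as one sees by mollifying $w$. We put $\cL\eqdef\cP\cD-\Delta$.
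All equations below hold in the sense of distributions on $(-\infty,0)\times\R^3$,
with unknowns and sources that vanish for $t<-1$.

Define
$$
\cS f(t)\eqdef\int_{-1}^te^{(t-t')\Delta}\cP f(t')\,dt',\qquad\cK\eqdef\partial_t\cS.
$$
Let $\cW_{s,q}$ be the space of fields $w$ with $w(-1)=0$ and
$w,\partial_tw,\nabla^2w\in L^sL^q$. By maximal regularity
\cite[Theorem 7.3]{LR}, the operators
\begin{equation}\label{maxreg}
\cS:L^sL^q\to\cW_{s,q},\qquad\cS:L^sW^{-1,q}\to L^sW^{1,q},\qquad
\cK:L^sL^q\to L^sL^q
\end{equation}
are bounded, locally uniformly in $(s,q)\in(1,\infty)^2$. We always take
$\eta\le\frac12$ so small that $\eta$ times the norm of each of these operators is
at most $\frac14$, for all $(s,q)\in[\frac{10}9,100]\times[2,100]$.

\begin{Lemma}\label{Neumann}
Let $h\in L^2L^2$ be divergence free and solve
$$\cP\partial_t(\sigma h)-\Delta h=\cP\partial_tG+\cP f.$$
Let $\mathcal X$ be a Banach space of fields on which $h\mapsto\cK(ah)$ has norm at
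most $\frac12$. If $\cK G+\cS f\in\mathcal X$, then $h\in\mathcal X$ and
$\|h\|_{\mathcal X}\le2\|\cK G+\cS f\|_{\mathcal X}$.
\end{Lemma}

\begin{proof}
The equation reads $\partial_th-\Delta h=\partial_t\cP(G-ah)+\cP f$. Uniqueness for
the heat equation gives $h+\cK(ah)=\cK G+\cS f$. The Neumann series for this
equation converges both in $L^2L^2$ and in $\mathcal X$.
\end{proof}

\begin{Lemma}\label{drift}
There is $\varepsilon_1>0$ with the following property. Assume that
$\|b\|_{L^{100}(Q_1)}\le\varepsilon_1$, $\frac34\le\frac1s\le\frac9{10}$ and
$2\le q\le30$.

{\rm(i)} For $g\in L^sL^q$, the equation $\cL w=\cP g$ has a divergence free
solution with $\|w\|_{\cW_{s,q}}\lesssim\|g\|_{s,q}$.

{\rm(ii)} If $w\in L^sL^q$ is divergence free and
$\cL w=\cP\partial_tG_1+\cP\cD G_2$, then
$\|w\|_{s,q}\lesssim\|G_1\|_{s,q}+\|G_2\|_{s,q}$.
\end{Lemma}

\begin{proof}
Put $m=100$. The norms of $\nabla e^{t\Delta}$ from $L^{q_1}$ to $L^{q_2}$, where
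$\frac1{q_1}-\frac1{q_2}=\frac1m$, are $O(t^{-\frac12-\frac3{2m}})$. This function
belongs to $L^{m/(m-1)}(0,1)$. H\"older's and Young's inequalities therefore give
$$
\big\|\mathbf 1_{B_1}|b|(|w|+|\nabla w|)\big\|_{s,q}
\lesssim\varepsilon_1\|w\|_{\cW_{s,q}},\qquad
\|\cS\diverg(\chi\rho b\otimes w)\|_{s,q}\lesssim\varepsilon_1\|w\|_{s,q}.
$$
By the first estimate, the map
$$
w\mapsto\cS\big(g-a\partial_tw-\chi\rho b\cdot\nabla w
-(\rho b\cdot\nabla\chi)w\big)
$$
is a contraction of $\cW_{s,q}$ for small $\varepsilon_1$. This proves (i). In case
(ii), the first form of \eqref{D} gives
$$
w=\cK(G_1+\sigma G_2-aw)+\cS\diverg\big(\chi\rho b\otimes(G_2-w)\big).
$$
The terms containing $w$ on the right are absorbed by means of the second estimate
and the choice of $\eta$.
\end{proof}

We now localize the momentum equation. Fix a smooth function $\varphi$ on
$(-\infty,0)\times\R^3$, with bounded derivatives, which equals $1$ on $Q_{1/2}$
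and vanishes outside $Q_{3/4}$. Define
\begin{gather*}
\cT f\eqdef\curl(-\Delta)^{-1}(\varphi\curl f),\qquad
\cC f\eqdef\curl(-\Delta)^{-1}(\nabla\varphi\times f),\\
\cR f\eqdef\cC f+\nabla\Delta^{-1}(\nabla\varphi\cdot f),\qquad
\cN F\eqdef\cT\diverg F-\cP\diverg(\varphi F).
\end{gather*}
A prime on one of these operators means that $\varphi$ is replaced by
$\partial_t\varphi$. The operator $\cT$ annihilates gradients, and
\begin{equation}\label{T}
\cT f=\cP(\varphi f)-\cC f,\qquad
\varphi u=\cT u+\cR u\quad\text{if }\diverg u=0.
\end{equation}

\begin{Lemma}\label{operators}
Let $\frac32<q<\infty$ and $\frac1{q_*}=\frac1q+\frac13$. The following operators are
bounded, uniformly in time, from spaces on $B_1$ to spaces on $\R^3$:
\begin{align*}
\cC,\ \cR,\ \cC',\ \cR'&:\quad L^{q_*}\to L^q,\quad L^q\to W^{1,q},\quad
W^{1,q}\to W^{2,q};\\
\cT,\ \cT',\ \cN,\ \cC\diverg&:\quad L^q\to L^q;\\
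[\Delta,\cT],\ \cT\diverg&:\quad L^q\to W^{-1,q},\quad W^{1,q}\to L^q;\\
\cN&:\quad L^{6/5}\to H^{-1}.
\end{align*}
\end{Lemma}

\begin{proof}
By \eqref{T}, $\cN F=-\cP(\partial_k\varphi\,F^{k\cdot})-\cC\diverg F$. Also
$[\Delta,\cT]=\curl(-\Delta)^{-1}[\Delta,\varphi]\curl$. Hence each operator is a
finite sum of terms $M(D)(cf)$, where $c$ is smooth and supported in
$\overline{B_{3/4}}$, and $M$ is a smooth homogeneous multiplier. Its degree is $-1$
in the first line, belongs to $\{-1,0\}$ in the second and fourth lines, and belongs
to $\{-1,0,1\}$ in the third. The assertions follow from the Calder\'on-Zygmund and
Hardy-Littlewood-Sobolev inequalities, and from $L^q(B_1)\subset L^{q_*}(B_1)$.
\end{proof}

\begin{Proposition}\label{localized}
Let $(\rho,b,u)$ be a weak solution of \eqref{aux} in $Q_1$, with $b$ and $u$ in
$L^\infty L^2\cap L^2H^1$. Then $W\eqdef\cT u$ is divergence free and satisfies
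\begin{equation}\label{W}
\cP\partial_t(\sigma W)-\Delta W=\cP\partial_tG+f-\cT\diverg F,
\end{equation}
where
$$
F=\rho b\otimes u,\qquad G=\cC(\rho u)-\sigma\cR u,\qquad
f=\cT'(\rho u)-[\Delta,\cT]u.
$$
Equivalently,
\begin{equation}\label{W2}
\cL W=\partial_t\cC(\rho u)-\cP\cD\cR u+f-\cN F.
\end{equation}
\end{Proposition}

\begin{proof}
Apply $\cT$ to $\partial_t(\rho u)+\diverg F-\Delta u+\nabla\Pi=0$. The pressure
disappears, and $\cT\Delta u=\Delta W-[\Delta,\cT]u$. Since $\sigma=\rho$ on the
support of $\varphi$, \eqref{T} gives
$$
\cT(\rho u)=\cP\big(\sigma(W+\cR u)\big)-\cC(\rho u)=\cP(\sigma W)-\cP G.
$$
This proves \eqref{W}. To get \eqref{W2}, write
$\cT\diverg F=\cP\diverg(\varphi F)+\cN F$ and
$\varphi F=\chi\rho b\otimes(W+\cR u)$.
\end{proof}

\section{\large\bf Local regularity of \eqref{INS}}

In this section $(\rho,u)$ is a solution as in Theorem \ref{Thm1} or Theorem
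\ref{Thm2}.

\begin{Definition}
An open set $Q$ in space-time is \emph{$\eta$-admissible} if there are a constant
$\bar\rho>0$ and strong solutions $(\rho_n,b_n,u_n)$ of \eqref{aux}, defined on a
time interval containing that of $\overline Q$, such that
\begin{itemize}
\item $|\rho_n-\bar\rho|\le\eta\bar\rho$ on $Q$, and $\rho_n\to\rho$ weakly-$*$ in
$L^\infty(Q)$;
\item $u_n\to u$ and $b_n\to u$ in $L^pL^2(Q)\cap L^sL^3(Q)$ for all $p<\infty$ and
$s<4$.
\end{itemize}
\end{Definition}

The system \eqref{aux} is invariant under the parabolic scaling, and under
$$
(\rho,b,u,\Pi)(t,x)\mapsto
(\rho/\bar\rho,\ \bar\rho b,\ \bar\rho u,\ \bar\rho\Pi)(\bar\rho t,x).
$$
The latter map changes the shape of cylinders only by a fixed factor. We may and do
assume that $\bar\rho=1$.

\subsection{Decay of scaled norms}

For $p\ge8$ and $\frac1s=\frac12-\frac1p$, define the scale invariant quantities
$$
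\Phi(z,r)=r^{-\frac12-\frac2p}\|u\|_{L^pL^2(Q_r(z))},\quad
\Psi(z,r)=r^{-\frac2s}\|u\|_{L^sL^3(Q_r(z))},\quad Y=\Phi+\Psi.
$$

\begin{Proposition}\label{decay}
There are $\eta,\varepsilon,\theta\in(0,\frac12)$, depending only on $p$, such that
if $Q_r(z)$ is $\eta$-admissible and $\Psi(z,r)\le\varepsilon$, then
$$Y(z,\theta r)\le\theta^{1/5}Y(z,r).$$
\end{Proposition}

\begin{proof}
By scaling we take $Q_r(z)=Q_1$. We decrease $\eta$ so that $h\mapsto\cK(ah)$ has
norm at most $\frac12$ on $L^pL^6$. Consider one of the approximating strong
solutions, drop the index $n$, and put
$$A=\|u\|_{L^pL^2(Q_1)},\qquad B=\|b\|_{L^sL^3(Q_1)}.$$
We may assume that $B\le2\varepsilon$.

For this solution, $\partial_t\sigma$ is bounded and $\cT\diverg F\in L^2L^2$. By
\eqref{maxreg} and a contraction argument on successive short time intervals, there
is a divergence free $v\in\cW_{2,2}$ such that
$$\cP\partial_t(\sigma v)-\Delta v=-\cT\diverg F.$$
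By \eqref{W}, $h=W-v\in L^2L^2$ solves
$\cP\partial_t(\sigma h)-\Delta h=\cP\partial_tG+f$. Lemma \ref{operators} gives
$$\|\cR u\|_{p,6}+\|G\|_{p,6}+\|f\|_{L^pH^{-1}}\lesssim A.$$
Hence, by \eqref{maxreg} and Lemma \ref{Neumann},
\begin{equation}\label{H}
\varphi u=v+H,\qquad H\eqdef h+\cR u,\qquad\|H\|_{p,6}\lesssim A.
\end{equation}

Since $\varphi F=\chi\rho b\otimes(v+H)$, the equation for $v$ can be written as
$$\cL v=-\cP\diverg(\chi\rho b\otimes H)-\cN F.$$
Testing it with $v$, we obtain
\begin{align*}
\frac12\frac d{dt}\int\sigma|v|^2dx+\|\nabla v\|_2^2
={}&-\frac12\int(\rho b\cdot\nabla\chi)|v|^2dx\\
&+\int\chi\rho b\otimes H:\nabla v\,dx-\langle\cN F,v\rangle.
\end{align*}
Let $V=\|v\|_{\infty,2}+\|\nabla v\|_{2,2}$, so that $\|v\|_{4,3}\lesssim V$. The time
integrals of the three terms on the right are bounded by constant multiples of
$$
B\|v\|_{4,3}^2,\qquad B\|H\|_{p,6}V,\qquad\|F\|_{L^2L^{6/5}(Q_1)}V.
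$$
Thus $V^2\lesssim BV^2+ABV$, and $V\lesssim AB$ for small $\varepsilon$.

On $Q_\theta$ we have $u=v+H$. By \eqref{H} and H\"older's inequality,
$$
\theta^{-\frac12-\frac2p}\|u\|_{L^pL^2(Q_\theta)}
+\theta^{-\frac2s}\|u\|_{L^sL^3(Q_\theta)}
\lesssim\theta^{\frac12-\frac2p}A+\theta^{-1}AB.
$$
Letting $n\to\infty$ and using $p\ge8$, we get
$Y(0,\theta)\le C_p(\theta^{1/4}+\theta^{-1}\varepsilon)Y(0,1)$. We choose $\theta$
first and then $\varepsilon$.
\end{proof}

\subsection{Higher regularity}

\begin{Proposition}\label{epsreg}
Let $\eta$ and $\varepsilon$ be as in Proposition \ref{decay}. If $Q_1$ is
$\eta$-admissible and $Y(0,1)\le\varepsilon/2$, then
$$u\in L^{100}(Q_c)\qquad\text{and}\qquad\nabla u\in L^1L^\infty(Q_c),$$
where $c>0$ is an absolute constant.
\end{Proposition}

\begin{proof}
From now on Proposition \ref{localized} is applied to $(\rho,u)$ itself, with $b=u$.

\medskip
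\noindent{\bf Step 1.} Higher integrability.

For $z\in\overline{Q_{1/2}}$ we have $Y(z,\frac12)\le2Y(0,1)\le\varepsilon$.
Iterating Proposition \ref{decay} gives $Y(z,r)\lesssim r^{1/5}$, and therefore
\begin{equation}\label{Morrey}
\iint_{Q_r(z)\cap Q_{1/2}}|u|^2\lesssim r^{17/5}
\qquad\text{for all }z\text{ and all }r>0.
\end{equation}
By \eqref{energy}, $u\in L^{100}L^{75/37}$. We claim that, for $2<q\le75$ and
$R\le\frac12$,
$$
u\in L^{100}L^q(Q_R)\quad\Longrightarrow\quad u\in L^{100}L^{4q/3}(Q_{R/2}).
$$
A fixed number of applications then gives $u\in L^{100}$ on a smaller cylinder.

To prove the claim, rescale $Q_R$ to $Q_1$ and extend $F$ by zero outside $Q_1$. We
have
$$
\cS\cT\diverg F=\sum_{|\beta|\le2}k_\beta*(c_\beta F),\qquad
|k_\beta(t,x)|\lesssim(|x|+\sqrt t\,)^{-2-|\beta|}.
$$
Here the $c_\beta$ are bounded and supported in $\overline{Q_{3/4}}$, and $k_\beta$
is the kernel of $\partial^\beta\curl(-\Delta)^{-1}e^{t\Delta}$. For $|x|\ge2$ the
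sum is $O(|x|^{-2})$. For $|x|\le2$, we split the integral at parabolic distance
$\lambda$ and use \eqref{Morrey}. With $MF$ the parabolic maximal function of $F$,
this gives
$$
|\cS\cT\diverg F|\lesssim\inf_{\lambda>0}\big(\lambda MF+\lambda^{-3/5}\big)
\lesssim(MF)^{3/8}.
$$
The operator $M$ is bounded on $L^{50}L^{q/2}$, by the maximal inequalities of
Hardy-Littlewood and Fefferman-Stein. Hence $\cS\cT\diverg F\in L^{100}L^{4q/3}$.

Since $W^{1,q}\subset L^{4q/3}$, Lemma \ref{operators} and \eqref{maxreg} put
$\cR u$, $\cK G$ and $\cS f$ in the same space. Lemma \ref{Neumann} applied to
\eqref{W} gives $\varphi u=W+\cR u\in L^{100}L^{4q/3}$. The claim follows.

\medskip
\noindent{\bf Step 2.} A splitting of $\varphi u$.

Rescaling a cylinder of radius $r$ to $Q_1$ multiplies the $L^{100}$ norm of $u$ by
$r^{19/20}$. After a covering by small cylinders, we may thus assume that
$\|u\|_{L^{100}(Q_1)}\le\varepsilon_1$. Consider the property
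\begin{equation}\label{Hyp}
\begin{gathered}
\nabla u\in L^sL^q(Q_1),\\
\|u(\cdot)-u(\cdot-\tau)\|_{L^s(-\frac34,0;L^{q_*}(B_1))}\lesssim\tau^{5/9}
\quad\text{for }0<\tau\le\tfrac14,
\end{gathered}
\end{equation}
where $s$ is now a free exponent and $\frac1{q_*}=\frac1q+\frac13$. By \eqref{energy}
and \eqref{incr}, it holds for $(s,q)=(\frac43,2)$.

Assume \eqref{Hyp} with $2\le q\le30$ and
$\frac1{\tilde s}\eqdef\frac1s+\frac1{100}\in[\frac34,\frac9{10}]$. We show that, for
each $\tau\le\frac14$,
\begin{equation}\label{split}
\varphi u=U_1+U_2,\qquad\|U_1\|_{\tilde s,q}\lesssim\tau^{5/9},\qquad
\|U_2\|_{\cW_{\tilde s,q}}\lesssim\tau^{-4/9}.
\end{equation}
Put $u_2(t)=\tau^{-1}\int_{t-\tau}^tu\,dt'$ and $u_1=u-u_2$. On $Q_{3/4}$, which
contains the support of $\varphi$, and in fact on $(-\frac34,0)\times B_1$, we have
$$
\|u_1\|_{L^sL^{q_*}}+\tau\|\partial_tu_2\|_{L^sL^{q_*}}\lesssim\tau^{5/9},\qquad
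\|u_2\|_{L^{100}}+\|\nabla u_2\|_{L^sL^q}\lesssim1.
$$
Let
$$g\eqdef\partial_t\cC(\rho u_2)-\cD\cR u_2+f-\cN F.$$
The continuity equation and \eqref{D} give
\begin{align*}
\partial_t\cC(\rho u_2)&=\cC'(\rho u_2)+\cC(\rho\partial_tu_2)
+\cC(\rho u\cdot\nabla u_2)-\cC\diverg(\rho u\otimes u_2),\\
\cD\cR u_2&=\sigma\cR'u_2+\sigma\cR\partial_tu_2+\chi\rho u\cdot\nabla\cR u_2
+(\rho u\cdot\nabla\chi)\cR u_2.
\end{align*}
By Lemma \ref{operators}, the two terms containing $\partial_tu_2$ are
$O(\tau^{-4/9})$ in $L^sL^q$. All the other terms of $g$ are bounded in
$L^{\tilde s}L^q$. Indeed, $u\cdot\nabla u_2$ is bounded in $L^{\tilde s}L^{q_*}$,
the remaining quadratic expressions are bounded in $L^{50}$, and $f\in L^sL^q$
because $u\in L^sW^{1,q}$.

Lemma \ref{drift}(i) now provides $w_2$ with $\cL w_2=\cP g$ and
$\|w_2\|_{\cW_{\tilde s,q}}\lesssim\tau^{-4/9}$. By \eqref{W2}, the field
$w_1=W-w_2\in L^{\tilde s}L^q$ solves
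$$\cL w_1=\partial_t\cC(\rho u_1)-\cP\cD\cR u_1.$$
Lemma \ref{drift}(ii) and Lemma \ref{operators} give
$\|w_1\|_{\tilde s,q}\lesssim\tau^{5/9}$. Then \eqref{split} holds with
$U_i=w_i+\cR u_i$, by Lemma \ref{operators} again.

\medskip
\noindent{\bf Step 3.} The Lipschitz bound.

By \eqref{split}, the time increments of $\varphi u$ of length $\tau$ are
$O(\tau^{5/9})$ in $L^{\tilde s}L^q$. Taking $\tau=4^{-j}$, we also get
$$\|\Delta_j(\varphi u)\|_{\tilde s,q}\lesssim2^{-10j/9},\qquad j\ge1.$$
As $1+\frac3{30}<\frac{10}9$, Bernstein's inequality yields
$\nabla(\varphi u)\in L^{\tilde s}L^{\tilde q}$, where
$\frac1{\tilde q}=\frac1q-\frac1{30}$. Since $\tilde q_*\le q$, the property
\eqref{Hyp} holds for $(\tilde s,\tilde q)$ once $Q_{1/2}$ is rescaled to $Q_1$. We
start from $(\frac1s,\frac1q)=(\frac34,\frac12)$. After fifteen iterations we reach
$(\frac9{10},0)$, which gives $\nabla u\in L^{10/9}L^\infty$.
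\end{proof}

\subsection{A criterion in terms of the dissipation}

\begin{Proposition}\label{criterion}
For each $d\in(1,2]$ there is $\eta_d>0$ with the following property. Suppose that
some cylinder $Q_{r_0}(z)$ is $\eta_d$-admissible, and that
$$\iint_{Q_r(z)}|\nabla u|^2=O(r^d)\qquad\text{as }r\to0.$$
Then $u\in L^{100}$ and $\nabla u\in L^1L^\infty$ on some $Q_r(z)$. If a full
neighborhood of $z$ is $\eta_d$-admissible, the conclusion holds on a full
neighborhood of $z$.
\end{Proposition}

\begin{proof}
Take $z=0$, and let $\bar u_r(t)$ be the mean of $u(t)$ on $B_r$. We compare the
means on the balls of radii $R=2^kr\le\sqrt r$, and use \eqref{energy} on the largest
one. This gives
$$
|\bar u_r|\lesssim\sum_RR^{-1/2}\|\nabla u\|_{L^2(B_R)}+r^{-3/4},
\qquad\text{so}\qquad\|\bar u_r\|_{L^2(-r^2,0)}\lesssim r^{(d-1)/4}.
$$
By the Sobolev-Poincar\'e inequality,
$r^{-1/2}\|u\|_{L^2L^6(Q_r)}\lesssim r^{(d-1)/4}$. We interpolate this, with weight
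$\frac2p$, against $r^{-1/2}\|u\|_{L^\infty L^2(Q_r)}\lesssim r^{-1/2}$. The result is
$$\Psi(0,r)\lesssim r^{(1-\frac2p)\frac{d-1}4-\frac1p}.$$
Fix $p\ge8$ so large that the exponent is positive, and let $\eta_d$ be the
corresponding $\eta$. Proposition \ref{decay} then applies at all small scales.
Hence $Y(0,r)\le\varepsilon/4$ for some arbitrarily small $r$, and Proposition
\ref{epsreg} gives the first assertion. For the second one, note that
$Y((t,0),r)\le\varepsilon/2$ for all small $t>0$, by continuity. The cylinder
$Q_{cr}(t,0)$ contains the origin when $0<t<c^2r^2$.
\end{proof}

\section{\large\bf The singular set of \eqref{INS}}

\subsection{Collisions of particles}

Let $(\rho,u)$ be as in Theorem \ref{Thm1}. For $t<T$, the flow $X(t,\cdot)$ is a
measure preserving bi-Lipschitz map, and $\rho(t,X(t,\xi))=\rho_0(\xi)$. By
\eqref{FGT}, it converges uniformly to a continuous map $X_T=X(T,\cdot)$, and
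$X_T(\xi)-\xi$ is bounded. Passing to the limit in $\int\psi(X(t,\xi))d\xi=\int\psi$
for $\psi\in C_c(\R^3)$, we see that $|X_T^{-1}(O)|=|O|$ for every open set $O$. The
range of $X_T$ is closed and dense, so $X_T$ is onto.

\begin{Proposition}\label{collision}
The set $Z$ of points with more than one preimage under $X_T$ satisfies
$\cH^2(Z)=0$.
\end{Proposition}

\begin{proof}
The set $Z$ is the union of the closed sets
$\{x:\operatorname{diam}X_T^{-1}(x)\ge1/k\}$. If $\cH^2(Z)>0$, Frostman's lemma gives
a nonzero measure $\mu$, compactly supported in $Z$, with $\mu(\R^3)\le1$ and
$\mu(B_r(y))\le r^2$. We shall reach a contradiction. All radii below are of the
form $2^{-k}$ with $k\ge0$.

\medskip
\noindent{\bf Step 1.} Material volumes.

For $t\le T$, let
$$
E_R(t,x)\eqdef X\big(t,X_T^{-1}(B_R(x))\big),\qquad
D_R(t,x)\eqdef\operatorname{diam}E_R(t,x).
$$
Thus $E_R(t,x)$ is the region occupied at time $t$ by the particles that end in
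$B_R(x)$. It has volume $|B_R|$. The function $D_R$ is lower semicontinuous,
$D_R(T,x)=2R$, and
\begin{equation}\label{diam}
|D_R(t,x)-D_R(t',x)|\le\int_t^{t'}\osc_{E_R(\tau,x)}u(\tau)\,d\tau,
\qquad t<t'\le T.
\end{equation}
Choose $t_1<T$ with $\int_{t_1}^T\|u\|_\infty dt\le1$. Then $D_1\le4$ for $t\ge t_1$.

Let $x\in Z$ and $t_1<t<T$. Since $X(t,\cdot)$ is injective, $D_R(t,x)$ has a positive
lower bound independent of $R$. So there is a smallest radius $r=r(t,x)$ such that
$$D_R(t,x)\le8R\qquad\text{for all }R\in[r,1].$$
This is a Borel function of $(t,x)$. Define
$$
\Lambda(t,x)\eqdef\frac1{|B_{r(t,x)}|}\int_{E_{r(t,x)}(t,x)}L[u(t)](y)\,dy.
$$

\medskip
\noindent{\bf Step 2.} We have $\int_{t_1}^T\Lambda(t,x)\,dt=\infty$ for every
$x\in Z$.

Let $t'\in(t_1,T)$, and choose $R_0$ with $D_{R_0}(t',x)>8R_0$. Let $t''\in[t',T)$ be
the last time at which $D_R(t,x)\ge8R$ for some $R\in[R_0,1]$, and fix such an $R$.
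For $t''<t<T$ we have $r(t,x)\le R_0\le R$. Hence $E_{r(t,x)}(t,x)\subset E_R(t,x)$,
and the latter set has diameter at most $8R$. For any of its points $y$,
$$\osc_{E_R(t,x)}u(t)\le16R\,L[u(t)](y).$$
We average this over $y\in E_{r(t,x)}(t,x)$ and use \eqref{diam}. This gives
$$
6R\le D_R(t'',x)-D_R(T,x)\le16R\int_{t'}^T\Lambda(t,x)\,dt.
$$
As $t'$ can be arbitrarily close to $T$, the integral diverges.

\medskip
\noindent{\bf Step 3.} A measure at time $t$.

Fix $t\in(t_1,T)$. Spread the mass $d\mu(x)$ uniformly over $E_{r(t,x)}(t,x)$, and
call the resulting measure $\nu_t$. Then $\nu_t(\R^3)\le1$ and
$$\int\Lambda(t,x)\,d\mu(x)=\int L[u(t)]\,d\nu_t.$$
We claim that $\nu_t(B_R(y))\lesssim R^2$ for all $y$ and $R$, with an absolute
constant. For a radius $\ell$, let
$$
A_\ell=\{x\in Z:\ r(t,x)\le\ell,\ E_\ell(t,x)\cap B_\ell(y)\ne\emptyset\}.
$$
If $x\in A_\ell$, then $E_\ell(t,x)\subset B_{9\ell}(y)$. Points at distance at least
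$2\ell$ from each other have disjoint sets $E_\ell(t,x)$, each of volume $|B_\ell|$.
So $A_\ell$ contains at most $9^3$ such points. It is therefore covered by $9^3$ balls
of radius $2\ell$, and $\mu(A_\ell)\lesssim\ell^2$.

Now consider a point $x$ that sends mass to $B_R(y)$. If $r(t,x)\le R$, then
$x\in A_R$. If $r(t,x)=\ell>R$, then $x\in A_\ell$, and at most the fraction
$(R/\ell)^3$ of its mass lies in $B_R(y)$. Consequently
$$
\nu_t(B_R(y))\le\mu(A_R)+\sum_{\ell>R}\Big(\frac R\ell\Big)^3\mu(A_\ell)
\lesssim R^2.
$$
This proves the claim for dyadic $R\le1$, and hence for all $R>0$.

Lemma \ref{trace} and \eqref{FGT} now give
$$
\int\!\!\int_{t_1}^T\Lambda(t,x)\,dt\,d\mu(x)
\lesssim\int_{t_1}^T\|\nabla u\|_2^{1/2}\|\nabla^2u\|_2^{1/2}dt<\infty.
$$
This contradicts Step 2.
\end{proof}

\subsection{Proof of Theorem \ref{Thm1}}

Let $d\in(1,2]$, and let $x\notin Z$ satisfy \eqref{density} at $t=T$. We show that
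$x\notin S_T$. It then follows that $\cH^d(S_T\setminus Z)=0$ for every $d\in(1,2]$.
Together with Proposition \ref{collision}, this proves the theorem.

\medskip
\noindent{\bf Step 1.} The Lipschitz bounds.

Put $z=(T,x)$, and let $\xi$ be the only preimage of $x$ under $X_T$. If
$X(t_k,\xi_k)\to x$ and $t_k\to T$, then $(\xi_k)$ is bounded and its only limit point
is $\xi$. Hence
\begin{equation}\label{cont}
\rho(t,y)\to\bar\rho\eqdef\rho_0(\xi)\qquad\text{as }(t,y)\to z,\ t<T.
\end{equation}
Using the translates $(\rho,u)(t-1/n)$ as approximations, we see that small cylinders
$Q_r(z)$ are $\eta_d$-admissible. By Proposition \ref{criterion}, $u\in L^{100}$ and
$\nabla u\in L^1L^\infty$ on some $Q_r(z)$.

Choose $t_2\in(T-r^2,T)$ with $\int_{t_2}^T\|u\|_\infty dt\le r/4$. Trajectories
through $(t_2,T)\times B_{r/2}(x)$ stay in $B_r(x)$ during $[t_2,T)$. On that set,
therefore,
$$
|\nabla\rho|\le\|\nabla\rho(t_2)\|_\infty
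\exp\|\nabla u\|_{L^1L^\infty(Q_r(z))}.
$$

\medskip
\noindent{\bf Step 2.} The H\"older bound.

Normalize $\bar\rho=1$, and rescale a small cylinder $Q_r(z)$ to $Q_1$. By
\eqref{cont} and Step 1, we can make $\|a\|_{L^\infty W^{1,\infty}}$ as small as we
wish. Let $\mathcal X_q=L^\infty(-1,0;B^{1/8}_{q,\infty})$, where $1<q<\infty$. For
$j\ge0$ one has
$\|e^{t\Delta}\Delta_jh\|_q\lesssim e^{-c4^jt}\|\Delta_jh\|_q$ (see
\cite[Lemma 2.4]{BCD}). It follows that the following maps are bounded:
$$
\cK:\mathcal X_q\to\mathcal X_q,\qquad
\cS:L^\infty W^{-1,q}\to L^\infty B^1_{q,\infty},\qquad
\cS:L^{50}W^{-1,q}\to\mathcal X_q.
$$
For the last one we used $\frac9{16}+\frac1{50}<1$. Multiplication by $a$ has small norm
on $\mathcal X_q$, so Lemma \ref{Neumann} applies in this space.

Suppose that $u\in L^\infty L^l(Q_1)$, where $(l,q)=(2,4)$ or $(4,30)$. In both cases
$B^1_{l,\infty}\subset B^{1/8}_{q,\infty}$. Since $\sigma$ is Lipschitz in $x$, Lemma
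\ref{operators} gives
$$
\cR u,\ G\in L^\infty W^{1,l},\qquad f\in L^\infty W^{-1,l},\qquad
\cT\diverg F\in L^{50}W^{-1,q}.
$$
By \eqref{W} and Lemma \ref{Neumann}, $\varphi u\in\mathcal X_q$. The first pair
$(l,q)$ is available by \eqref{energy}, and yields $u\in L^\infty L^4(Q_{1/2})$. After
rescaling, the second pair yields $\varphi u\in\mathcal X_{30}\subset L^\infty C^{1/40}$.
Thus \eqref{regT} holds, and Theorem \ref{Thm1} is proved.\qed

\subsection{Proof of Theorem \ref{Thm2}}\label{weak}

Let $(\rho_n,u_n)$ be the sequence defining $(\rho,u)$, and let $b_n=J_nu_n$. By
\eqref{energy} and interpolation, $u_n$ and $b_n$ converge to $u$ locally in
$L^pL^2\cap L^sL^3$, for all $p<\infty$ and $s<4$.

Take $\eta=\eta_2$. Let $D$ be the set of points having no neighborhood on which
$|\rho_0-\bar\rho|\le\eta\bar\rho$ almost everywhere, for some constant $\bar\rho>0$.
It is closed, and it is a null set because it contains no point of continuity of
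$\rho_0$. Fix $t_0>0$, $R>0$ and $T=t_0+1$. Let $X_n(t,x)$ be the flow of $b_n$,
normalized by $X_n(t_0,x)=x$.

\medskip
\noindent{\bf Step 1.} Selection of trajectories.

Set
$$
\Gamma_n(x)=\int_0^T\Big(L[b_n(t)]\big(X_n(t,x)\big)+|\partial_tX_n(t,x)|^2\Big)dt.
$$
The flow preserves measure, so Lemma \ref{trace} applies to the Lebesgue measure on
$X_n(t,B_R)$, with a constant depending only on $R$. By \eqref{energy} and
\eqref{FGT}, we obtain $\int_{B_R}\Gamma_n\,dx\le C$ and $|X_n(0,x)-x|\le C$,
uniformly in $n$. Define
$$
O_{n,K}=\big\{x\in B_R:\ \Gamma_n(x)\le K,\ \dist(X_n(0,x),D)\ge1/K\big\}.
$$
Then
$$
|B_R\setminus O_{n,K}|\le\frac CK+\big|\{\xi\in B_{R+C}:\dist(\xi,D)<1/K\}\big|.
$$
The right-hand side does not depend on $n$, and it tends to zero as $K\to\infty$. By
Fatou's lemma, for almost every $x\in B_R$ there is $K$ such that $x\in O_{n,K}$ for
infinitely many $n$.

\medskip
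\noindent{\bf Step 2.} Admissible neighborhoods.

Fix such a point $x$. Along a subsequence, $x\in O_{n,K}$ and
$\xi_n\eqdef X_n(0,x)\to\xi\notin D$. There are then $\bar\rho>0$ and $\delta>0$ such
that $|J_n\rho_0-\bar\rho|\le\eta\bar\rho$ on $B_\delta(\xi_n)$ for large $n$. By the
definition of $L$ and Gronwall's inequality, every $x'\in\R^3$ satisfies
$$
|X_n(0,x')-\xi_n|\le e^K|X_n(t,x')-X_n(t,x)|,\qquad0\le t\le T.
$$
Hence $|\rho_n(t,\cdot)-\bar\rho|\le\eta\bar\rho$ on the ball of center $X_n(t,x)$ and
radius $e^{-K}\delta$. Moreover, $|X_n(t,x)-x|\le(K|t-t_0|)^{1/2}$. So this bound on
$\rho_n$ holds on a neighborhood of $(t_0,x)$ that does not depend on $n$, and that
neighborhood is $\eta$-admissible.

Almost every $x$ also satisfies \eqref{density} with $t=t_0$ and $d=2$. For such $x$,
Proposition \ref{criterion} gives $(t_0,x)\notin S$. Since $R$ is arbitrary, the first
assertion follows.

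Finally, suppose that $\rho_0$ is locally constant outside a closed null set. We take
this set as $D$ and repeat both steps with $\eta=0$. For almost every $x$, we find that
$\rho$ is constant near $(t_0,x)$. There $u$ is a weak solution of the homogeneous
Navier-Stokes equations which belongs to $L^\infty L^2\cap L^2H^1\cap L^6_{t,x}$. By
Serrin's interior regularity theorem \cite{Serrin}, such a solution is smooth in the
space variable. This finishes the proof of Theorem \ref{Thm2}.\qed

\begin{thebibliography}{99}

\bibitem{ABP} D. Albritton, T. Barker, C. Prange, \emph{Epsilon regularity for the
Navier-Stokes equations via weak-strong uniqueness}, J. Math. Fluid Mech. {\bf 25}
(2023) 49.

\bibitem{AKM} S.N. Antontsev, A.V. Kazhikhov, V.N. Monakhov, \emph{Boundary Value
Problems in Mechanics of Nonhomogeneous Fluids}, North-Holland, Amsterdam, 1990.

\bibitem{BCD} H. Bahouri, J.Y. Chemin, R. Danchin, \emph{Fourier Analysis and
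Nonlinear Partial Differential Equations}, Springer, 2011.

\bibitem{BCDL} E. Bru\`e, M. Colombo, C. De Lellis, \emph{Positive solutions of
transport equations and classical nonuniqueness of characteristic curves}, Arch.
Ration. Mech. Anal. {\bf 240} (2021) 1055-1090.

\bibitem{CKN} L. Caffarelli, R. Kohn, L. Nirenberg, \emph{Partial regularity of
suitable weak solutions of the Navier-Stokes equations}, Comm. Pure Appl. Math.
{\bf 35} (1982) 771-831.

\bibitem{CC} L. Caravenna, G. Crippa, \emph{A directional Lipschitz extension lemma,
with applications to uniqueness and Lagrangianity for the continuity equation}, Comm.
Partial Differential Equations {\bf 46} (2021) 1488-1520.

\bibitem{CLM} D. Chamorro, P.G. Lemari\'e-Rieusset, K. Mayoufi, \emph{The role of the
pressure in the partial regularity theory for weak solutions of the Navier-Stokes
equations}, Arch. Ration. Mech. Anal. {\bf 228} (2018) 237-277.

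\bibitem{DM} R. Danchin, P.B. Mucha, \emph{Incompressible flows with piecewise
constant density}, Arch. Ration. Mech. Anal. {\bf 207} (2013) 991-1023.

\bibitem{DSWY} R. Duan, F. Shi, W. Wang, J. Yu, \emph{Existence and partial regularity
of suitable weak solutions to the 3D Navier-Stokes-Vlasov-Fokker-Planck equations},
arXiv:2602.03131.

\bibitem{FGT} C. Foias, C. Guillop\'e, R. Temam, \emph{New a priori estimates for
Navier-Stokes equations in dimension 3}, Comm. Partial Differential Equations {\bf 6}
(1981) 329-359.

\bibitem{Galeati} L. Galeati, \emph{Almost-everywhere uniqueness of Lagrangian
trajectories for 3D Navier-Stokes revisited}, arXiv:2406.12788.

\bibitem{HSWZZ} T. Hao, F. Shao, D. Wei, P. Zhang, Z. Zhang, \emph{Global
well-posedness and self-similar solution of the inhomogeneous Navier-Stokes system},
arXiv:2412.00390.

\bibitem{HSWZ} T. Hao, F. Shao, D. Wei, Z. Zhang, \emph{Global well-posedness of
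inhomogeneous Navier-Stokes equations with bounded density}, arXiv:2406.19907.

\bibitem{Hedberg} L.I. Hedberg, \emph{On certain convolution inequalities}, Proc.
Amer. Math. Soc. {\bf 36} (1972) 505-510.

\bibitem{HNSWZZ} R. Hu, Q.-H. Nguyen, F. Shao, D. Wei, P. Zhang, Z. Zhang,
\emph{Solutions of the 3D inhomogeneous incompressible Navier-Stokes system with
initial velocity in $VMO^{-1}$}, arXiv:2606.20207.

\bibitem{Kim} H. Kim, \emph{A blow-up criterion for the nonhomogeneous incompressible
Navier-Stokes equations}, SIAM J. Math. Anal. {\bf 37} (2006) 1417-1434.

\bibitem{Kwon} H. Kwon, \emph{The role of the pressure in the regularity theory for
the Navier-Stokes equations}, arXiv:2104.03160.

\bibitem{LR} P.G. Lemari\'e-Rieusset, \emph{Recent Developments in the Navier-Stokes
Problem}, Chapman \& Hall/CRC, 2002.

\bibitem{Lin} F. Lin, \emph{A new proof of the Caffarelli-Kohn-Nirenberg theorem},
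Comm. Pure Appl. Math. {\bf 51} (1998) 241-257.

\bibitem{Lions} P.L. Lions, \emph{Mathematical Topics in Fluid Mechanics, Vol. 1:
Incompressible Models}, Oxford University Press, 1996.

\bibitem{Mattila} P. Mattila, \emph{Geometry of Sets and Measures in Euclidean
Spaces}, Cambridge University Press, 1995.

\bibitem{OLeary} M. O'Leary, \emph{Conditions for the local boundedness of solutions
of the Navier-Stokes system in three dimensions}, Comm. Partial Differential Equations
{\bf 28} (2003) 617-636.

\bibitem{RS} J.C. Robinson, W. Sadowski, \emph{Almost-everywhere uniqueness of
Lagrangian trajectories for suitable weak solutions of the three-dimensional
Navier-Stokes equations}, Nonlinearity {\bf 22} (2009) 2093-2099.

\bibitem{Scheffer} V. Scheffer, \emph{Partial regularity of solutions to the
Navier-Stokes equations}, Pacific J. Math. {\bf 66} (1976) 535-552.

\bibitem{Serrin} J. Serrin, \emph{On the interior regularity of weak solutions of the
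Navier-Stokes equations}, Arch. Ration. Mech. Anal. {\bf 9} (1962) 187-195.

\bibitem{VY} A. Vasseur, J. Yang, \emph{Second derivatives estimate of suitable
solutions to the 3D Navier-Stokes equations}, Arch. Ration. Mech. Anal. {\bf 241}
(2021) 683-727.

\bibitem{Wolf} J. Wolf, \emph{On the local regularity of suitable weak solutions to
the generalized Navier-Stokes equations}, Ann. Univ. Ferrara {\bf 61} (2015) 149-171.

\bibitem{XLZ} H. Xu, Y. Li, X. Zhai, \emph{On the well-posedness of 2-D incompressible
Navier-Stokes equations with variable viscosity in critical spaces}, J. Differential
Equations {\bf 260} (2016) 6604-6637.

\end{thebibliography}
\end{document}
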